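\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ass*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Circle}{\mathrm{S}^{1}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dq}{\mathcal{D}^{q}}
\newcommand{\Iq}{\mathcal{I}^{q}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Fractional Sobolev metrics on curves: a short proof]{A short proof of well-posedness for fractional Sobolev metrics on immersed curves}
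\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D10, 58B20, 35Q35}
\keywords{Sobolev metrics of fractional order, geodesic spray}

\begin{abstract}
Fractional Sobolev metrics on closed curves arise in shape analysis. Bauer, Bruveris and Kolev proved that such a metric of order $r\ge1$ has a smooth geodesic spray on the manifold $\Iq$ of $H^q$-immersions for $q\ge 2r$. We give a short, self-contained proof for the same class of metrics. It rests on one multilinear estimate, in which any one argument is allowed to be rough. The argument works for all $q\ge r$ with $q>\frac32$, so it also yields their theorem on strong Riemannian metrics.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arnold~\cite{Arn1966} identified the motion of an ideal fluid with a geodesic on a group of diffeomorphisms. Ebin and Marsden~\cite{EM1970} turned this picture into a method for proving well-posedness: if the geodesic spray is a smooth vector field on a Sobolev completion, then the geodesic equation is an ordinary differential equation. Escher and Kolev~\cite{EK2014} carried the method over to metrics of fractional order on the diffeomorphism group of the circle. Higher dimensions are treated in~\cite{BEK2015,Kol2017,BBCEK2020}.

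In shape analysis the configuration space is the manifold $\Imm(\Circle,\RR^d)$ of smooth regular closed curves, and one considers metrics
\[
  G_c(h,k)=\int_{\Circle}\jap{A_ch,k}\ud s\,,\qquad \ud s=\abs{c'}\ud\theta\,.
\]
Here $A_c$ is, in the constant speed parametrization of $c$, an elliptic Fourier multiplier of order $2r$ that may depend on the length of $c$. Integer orders were studied by Michor and Mumford~\cite{MM2007}. For real $r\ge1$, Bauer, Bruveris and Kolev~\cite[Theorem~6.4]{BBK2018} showed that the metric and its spray are smooth on the $H^q$-immersions when $q\ge2r$, and they deduced local well-posedness. Their work underlies the completeness results of Bauer, Heslin and Maor~\cite{BHeM2024}.

The purpose of this note is to prove their theorem directly. Theorem~\ref{thm:main} gives it in the larger range $q\ge r$, $q>\frac32$. Local well-posedness follows in Corollaries~\ref{cor:Hq} and~\ref{cor:smooth}, and the result on strong metrics~\cite[Theorem~7.1]{BBK2018} is the case $q=r$. Apart from calculus in Banach spaces, we use only interpolation and the Banach algebra structure of $H^{p}$ for $p>\frac12$.

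The idea is to work with the scalar function $G_c(h,h)$ instead of the operator $A_c$. Up to an elementary term, this function is a double integral
\[
  \iint \big\langle K\big(\psi(x)-\psi(y)\big)h'(y),h'(x)\big\rangle\ud x\ud y\,,
\]
where $\psi$ is the normalized arc length of $c$. All its derivatives can be written down at once. They obey a bound in which variations of $\psi$ and variations of $h$ play the same role, and any one of them may be measured in $H^{2r-q}$. A rough variation of $h$ gives the smoothness of the metric. A rough variation of $\psi$ gives the smoothness of the spray.

\subsection*{Connections to earlier proofs}

The proof in~\cite{BBK2018} quotes the theorem of Escher and Kolev that $\psi\mapsto R_\psi AR_\psi^{-1}$ is smooth, where $R_\psi u=u\circ\psi$. It then adds the length parameter by convenient calculus, computes the spray and examines it term by term. The strong case needs a further lemma on square roots of symbols. None of these steps is needed here.

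A second proof, due to Bauer, Harms and Michor~\cite{BHM2020}, applies to immersions of arbitrary closed manifolds. It concerns powers of the Laplacian rather than general symbols, and it relies on the perturbation theory of the holomorphic functional calculus from~\cite{BBHM2022}. It isolates a mapping property of the adjoint of the derivative of $A_c$, whose counterpart here is the regularity of $\partial_cL$ in Section~\ref{sec:spray}.

We borrow several ideas. Escher and Kolev~\cite[Section~3 and Appendix~A]{EK2014} already translate the derivatives to $\psi=\id$ and bound them through iterated differences of the symbol. They obtain these differences from a recursion; see~\cite{Kol2017,BBCEK2020} for the formulation with commutators. That differentiating a kernel with respect to a curve produces iterated commutators is familiar from Calder\'on's work on the Cauchy integral~\cite{Cal1977}. The passage to smooth curves is the symmetry argument of~\cite{EM1970,EK2014}. What we add is the use of the double integral in place of the recursion, and the symmetric estimate, which makes it unnecessary to compute the spray.

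\section{Sobolev curves and reparametrizations}

In this section we fix the function spaces. Let $\Circle=\RR/2\pi\ZZ$ and
\[
  \hat u(m)=\frac1{2\pi}\int_{\Circle}u\,e^{-im\theta}\ud\theta\,,\qquad
  \norm{u}_s^2=\sum_{m\in\ZZ}\jap{m}^{2s}\abs{\hat u(m)}^2\,,
\]
where $\jap m=(1+m^2)^{1/2}$. We write $H^s$ for the corresponding Sobolev space of scalar or vector valued functions, and identify its dual with $H^{-s}$ through $\int\jap{u,w}\ud\theta$. The Euclidean product $\jap{\cdot,\cdot}$ is extended \emph{bilinearly} to $\CC^d$.

\begin{ass*}
Throughout, $q>\frac32$, $1\le r\le q$ and $\sigma:=2r-q$. In terms of $\sigma$, the condition $1\le r\le q$ reads
\begin{equation}\label{eq:sigma}
  \abs{\sigma-1}\le q-1\,.
\end{equation}
\end{ass*}

Since $q-1>\frac12$, the space $H^{q-1}$ is a Banach algebra of functions with absolutely convergent Fourier series. The reciprocal and the square root are smooth maps on its open subset of strictly positive functions. By duality and interpolation, the algebra property gives
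\begin{equation}\label{eq:product}
  \norm{uw}_s\le C\norm{u}_{q-1}\norm{w}_s\,,\qquad \abs s\le q-1\,.
\end{equation}
The Sobolev immersions and reparametrizations are
\begin{align*}
  \Iq&=\{c\in H^q(\Circle,\RR^d): \abs{c'}>0\}\,,\\
  \Dq&=\{\psi\in\id+H^q(\Circle,\RR):\psi'>0\}\,.
\end{align*}
Both are open subsets of affine Hilbert spaces, and every $\psi\in\Dq$ induces a $C^1$-diffeomorphism of $\Circle$. The next lemma is standard; we include its proof.

\begin{lem}\label{lem:composition}
For $\psi\in\Dq$ and $1-q\le s\le q$, the map $R_\psi u=u\circ\psi$ defines an automorphism of $H^s$. The norms of $R_\psi$ and $R_\psi^{-1}$ are locally bounded in $\psi$.
\end{lem}

\begin{proof}
A change of variables settles $s=0$ and $s=1$, and interpolation gives $0\le s\le1$. By~\eqref{eq:product}, multiplication by $\psi'$ is an automorphism of $H^t$ for $\abs t\le q-1$, with locally uniform bounds. For $1<s\le q$, the identity $(R_\psi u)'=\psi'R_\psi u'$ therefore reduces the claim for $s$ to the claim for $s-1$. For $1-q\le s<0$, the identity $\int (R_\psi u)\,\psi'R_\psi w\ud\theta=\int uw\ud\theta$ exhibits $R_\psi$ as the inverse transpose of the automorphism $\psi'R_\psi$ of $H^{-s}$.
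\end{proof}

\section{Fractional metrics on immersions}

We now recall the metrics of~\cite{BBK2018}. Set $\Delta_ka(m)=a(m+k)-a(m)$ and $\Delta=\Delta_1$.

\begin{defn}
A \emph{symbol of order $\rho$} is a map $a:\RR^+\times\ZZ\to\mathcal L(\CC^d)$, smooth in the first variable, such that for all integers $j,n\ge0$
\[
  \norm{\partial_\lambda^j\Delta^na(\lambda,m)}\le C_{j,n}\jap m^{\rho-n}
\]
locally uniformly in $\lambda$. Let $A(\lambda)$ be the Fourier multiplier $\hat u(m)\mapsto a(\lambda,m)\hat u(m)$. It belongs to the class $\mathcal E^\rho_\lambda(\ZZ)$ if it preserves real functions, the matrices $a(\lambda,m)$ are Hermitian and positive definite, and $\norm{a(\lambda,m)^{-1}}\le C\jap m^{-\rho}$ locally uniformly in $\lambda$.
\end{defn}

The rule $\Delta(ab)(m)=\Delta a(m)\,b(m+1)+a(m)\,\Delta b(m)$ shows that orders add under products, with constants controlled by those of the factors.

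Fix $A\in\mathcal E^{2r}_\lambda(\ZZ)$. Each $A(\lambda)$ is an isomorphism $H^q\to H^{q-2r}=H^{-\sigma}$. Let $P$ be the multiplier with symbol $1/(im)$ for $m\neq0$ and $0$ for $m=0$. For $c\in\Iq$ put
\begin{equation}\label{eq:psi}
  \ell_c=\int_{\Circle}\abs{c'}\ud\theta\,,\qquad
  \psi_c=\id+\frac{2\pi}{\ell_c}P\abs{c'}\,,\qquad
  A_c=R_{\psi_c}A(\ell_c)R_{\psi_c}^{-1}\,.
\end{equation}
Then $\psi_c'=2\pi\abs{c'}/\ell_c$, so $c\circ\psi_c^{-1}$ has constant speed. The normalization $\psi_c(0)=0$ of~\cite{BBK2018} changes $\psi_c$ by a constant. It gives the same $A_c$, because $A(\lambda)$ commutes with rotations. After a change of variables, the metric $\int\jap{A_ch,k}\ud s$ becomes
\begin{equation}\label{eq:metric}
  G_c(h,k)=\frac{\ell_c}{2\pi}\int_{\Circle}\big\langle A(\ell_c)R_{\psi_c}^{-1}h,R_{\psi_c}^{-1}k\big\rangle\ud\theta\,.
\end{equation}
Read as a pairing of $H^{-r}$ with $H^r$, this formula also defines $G$ when $r\le q<2r$. By Parseval's identity,
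\begin{equation}\label{eq:F}
\begin{gathered}
  G_c(h,h)=F(\ell_c,\psi_c,h)\,,\\
  F(\lambda,\psi,h):=\lambda\sum_{m\in\ZZ}\big\langle a(\lambda,m)\hat u(m),\hat u(-m)\big\rangle\,,\qquad u=R_\psi^{-1}h\,.
\end{gathered}
\end{equation}
The conditions on $a$ and Lemma~\ref{lem:composition} show that $G_c$ is an inner product on $H^q$ whose norm is equivalent to $\norm{\cdot}_r$.

\section{Smoothness of the Lagrangian}

This section contains the analytic part of the proof. Write
\[
  X^s=\RR\times H^s(\Circle,\RR)\times H^s(\Circle,\RR^d)\,.
\]
The domain $\RR^+\times\Dq\times H^q$ of $F$ is modelled on $X^q$, which is dense in $X^\sigma$.

\begin{prop}\label{prop:F}
The function $F$ is smooth, and its differential is a smooth map
\[
  DF:\RR^+\times\Dq\times H^q\to (X^\sigma)^*\,.
\]
\end{prop}

To prove this, we first estimate the integrals that occur as derivatives of $F$. Let $n\ge0$ and $\psi\in\Dq$, and let $\beta:\ZZ\to\mathcal L(\CC^d)$ have finite support. For $u_0,u_{n+1}\in H^q(\Circle,\RR^d)$ and $u_1,\dots,u_n\in H^q(\Circle,\RR)$, define
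\begin{multline*}
  T_n(\beta,\psi;u_0,\dots,u_{n+1})=\frac1{4\pi^2}\sum_m\iint e^{im(\psi(x)-\psi(y))}
  \big\langle\beta(m)u_0'(y),u_{n+1}'(x)\big\rangle\\
  \times\prod_{j=1}^n\big(u_j(x)-u_j(y)\big)\ud x\ud y\,.
\end{multline*}

\begin{lem}\label{lem:estimate}
Let $[\beta]_n=\sup_m\jap m^{2-2r}\norm{\Delta^n\beta(m)}$. For every $p\in\{0,\dots,n+1\}$,
\[
  \abs{T_n(\beta,\psi;u_0,\dots,u_{n+1})}\le C\,[\beta]_n\norm{u_p}_\sigma\prod_{j\ne p}\norm{u_j}_q\,,
\]
where $C$ is independent of $\beta$ and the $u_j$, and locally uniform in $\psi$.
\end{lem}

\begin{proof}
Taking $\psi(x)$ and $\psi(y)$ as new variables replaces $\psi$ by $\id$ and each $u_j$ by $R_\psi^{-1}u_j$. By Lemma~\ref{lem:composition} we may thus assume $\psi=\id$.

Insert the absolutely convergent Fourier series of $u_0',u_1,\dots,u_n,u_{n+1}'$, with frequencies $m_0,\dots,m_{n+1}$, and multiply out $\prod_j(e^{im_jx}-e^{im_jy})$. Consider the term that takes the second summand exactly for $j\in J\subset\{1,\dots,n\}$. It has the sign $(-1)^{\abs J}$. Integration in $y$ forces $m=m_0+\sum_{j\in J}m_j$, and integration in $x$ then forces $m_0+\dots+m_{n+1}=0$. Summing over $J$, we get
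\[
  T_n=(-1)^n\!\!\sum_{m_0+\dots+m_{n+1}=0}\!\!
  \big\langle\Delta_{m_1}\!\cdots\Delta_{m_n}\beta(m_0)\,\widehat{u_0'}(m_0),\widehat{u_{n+1}'}(m_{n+1})\big\rangle
  \prod_{j=1}^n\hat u_j(m_j)\,.
\]
By telescoping, $\Delta_{m_1}\cdots\Delta_{m_n}\beta(m_0)$ is, up to sign, a sum of $\abs{m_1\cdots m_n}$ values of $\Delta^n\beta$ at points of modulus at most $\abs{m_0}+\dots+\abs{m_n}$. Let $U_j$ be the function with Fourier coefficients $\abs{m}\abs{\hat u_j(m)}$, so that $\norm{U_j}_{s-1}\le\norm{u_j}_s$ for all $s$. Since $2r-2\ge0$, we obtain
\[
  \abs{T_n}\le[\beta]_n\sum_{m_0+\dots+m_{n+1}=0}\Big(\sum_{j=0}^{n+1}\jap{m_j}\Big)^{2r-2}\ \prod_{j=0}^{n+1}\hat U_j(m_j)\,.
\]

This bound is symmetric in all $n+2$ arguments. As the frequencies sum to zero, $\jap{m_p}\le\sum_{j\ne p}\jap{m_j}$, so the weight is at most $C\sum_{j\ne p}\jap{m_j}^{2r-2}$. Put $V_j=\prod_{l\ne j}U_l$. Since $2r-2=(q-1)+(\sigma-1)$, the Cauchy--Schwarz inequality gives
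\[
  \abs{T_n}\le C[\beta]_n\sum_{j\ne p}\sum_m\jap m^{2r-2}\hat U_j(m)\hat V_j(-m)
  \le C[\beta]_n\sum_{j\ne p}\norm{U_j}_{q-1}\norm{V_j}_{\sigma-1}\,.
\]
Finally, $\norm{V_j}_{\sigma-1}\le C\norm{U_p}_{\sigma-1}\prod_{l\ne j,p}\norm{U_l}_{q-1}$ by~\eqref{eq:sigma} and~\eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Let $F_0$ be the term $m=0$ in~\eqref{eq:F}. It is a smooth function of $\lambda$ and of $\hat u(0)=\frac1{2\pi}\int h\psi'\ud\theta$. The differential of $\hat u(0)$ with respect to $(\psi,h)$ is
\[
  (f,k)\mapsto\frac1{2\pi}\int_{\Circle}(k\psi'-fh')\ud\theta\,.
\]
Because $\psi',h'\in H^{q-1}\subset H^{-\sigma}$, the assertion holds for $F_0$.

For the remaining terms we use
\[
  im\,\hat u(m)=\widehat{u'}(m)=\frac1{2\pi}\int_{\Circle}h'e^{-im\psi}\ud\theta\,.
\]
Choose $\chi\in C_c^\infty((-1,1),\RR)$ with $\chi(0)=1$. For integers $N\ge1$, set
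\[
  \beta_N(\lambda,m)=\chi(m/N)\,\lambda m^{-2}a(\lambda,m)\quad(m\ne0)\,,\qquad\beta_N(\lambda,0)=0\,.
\]
Then $F_N(\lambda,\psi,h):=T_0(\beta_N(\lambda,\cdot),\psi;h,h)$ is the series for $F-F_0$ with the factors $\chi(m/N)$ inserted. Hence $F_N\to F-F_0$ pointwise. Each $F_N$ is smooth, since it involves only finitely many $m$ and $H^q\subset C^1$.

The difference $\Delta^n\chi(m/N)$ is $O(N^{-n})$ and vanishes for $\abs m>N+n$. So $\chi(m/N)$ is a symbol of order $0$ uniformly in $N$, and $(im)^l\partial_\lambda^j\beta_N$ is a symbol of order $2r-2+l$ uniformly in $N$. In particular, for all $j,l\ge0$,
\begin{equation}\label{eq:uniform}
  \sup_N\,[(im)^l\partial_\lambda^j\beta_N]_l\quad\text{is locally bounded in }\lambda\,.
\end{equation}

Differentiation under the integral sign shows that the derivative of $T_l(\beta,\psi;u_0,\dots,u_{l+1})$ with respect to $\psi$, in the direction $f$, is
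\[
  T_{l+1}(im\beta,\psi;u_0,\dots,u_l,f,u_{l+1})\,.
\]
Therefore, for $e_1,\dots,e_n\in X^q$, the derivative $D^nF_N(\lambda,\psi,h)(e_1,\dots,e_n)$ is a sum of at most $4^n$ terms of the form
\[
  \nu_1\cdots\nu_j\;T_l\big((im)^l\partial_\lambda^j\beta_N,\psi;u_0,\dots,u_{l+1}\big)\,,\qquad j+l\le n\,.
\]
In each term, each of the directions $e_1,\dots,e_n$ contributes exactly one of its three components, either as a scalar $\nu$ or as an argument $u$. Any remaining arguments equal $h$. Apply Lemma~\ref{lem:estimate} with $u_p$ the argument contributed by $e_1$. If $e_1$ contributes a scalar, take any $p$ and use $\sigma\le q$. With~\eqref{eq:uniform} this gives, on a small ball around any point and uniformly in $N$,
\[
  \abs{D^nF_N(\lambda,\psi,h)(e_1,\dots,e_n)}\le C_n\norm{e_1}_{X^\sigma}\norm{e_2}_{X^q}\cdots\norm{e_n}_{X^q}\,.
\]
Such bounds pass to pointwise limits, and Lemma~\ref{lem:limit} gives the assertion for $F-F_0$.
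\end{proof}

\section{Smoothness of the spray}\label{sec:spray}

We can now prove the main theorem. Let $L(c,h)=\frac12G_c(h,h)$ and $\check G_ch=G_c(h,\cdot)$, and write $D_{c,k}$ for the derivative at $c$ in the direction $k$. Geodesics are the solutions of the Euler--Lagrange equation $(\check G_cc_t)_t=\partial_cL(c,c_t)$, that is, of
\begin{equation}\label{eq:EL}
  \check G_cc_{tt}=\partial_cL(c,c_t)-(D_{c,c_t}\check G_c)c_t\,.
\end{equation}
The \emph{geodesic spray} exists if this equation can be solved in the form $c_{tt}=S_c(c_t)$ with $S_c(h)\in H^q$. It is then the vector field $(c,h)\mapsto(h,S_c(h))$ on $T\Iq=\Iq\times H^q$.

\begin{thm}\label{thm:main}
Let $r\ge1$ and $A\in\mathcal E^{2r}_\lambda(\ZZ)$. For every $q\ge r$ with $q>\frac32$, and in particular for every $q\ge2r$, the form $G$ is a smooth Riemannian metric on $\Iq$ with a smooth geodesic spray. It induces the $H^r$-topology on each tangent space, so it is a weak metric when $q>r$.
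\end{thm}

\begin{proof}
The maps $c\mapsto\abs{c'}$ and $c\mapsto v:=c'/\abs{c'}$ are smooth from $\Iq$ to $H^{q-1}$. By~\eqref{eq:psi}, the map $c\mapsto(\ell_c,\psi_c)\in\RR^+\times\Dq$ is smooth, with derivative
\[
  D_{c,k}\ell_c=\int_{\Circle}\jap{v,k'}\ud\theta\,,\qquad
  D_{c,k}\psi_c=\frac{2\pi}{\ell_c}P\jap{v,k'}-\frac{2\pi D_{c,k}\ell_c}{\ell_c^2}P\abs{c'}\,.
\]
By~\eqref{eq:sigma} and~\eqref{eq:product}, $(v,k)\mapsto\jap{v,k'}$ is a bounded bilinear map $H^{q-1}\times H^\sigma\to H^{\sigma-1}$. So this derivative is a smooth map from $\Iq$ to $\mathcal L(H^\sigma,\RR\times H^\sigma)$.

Since $2L(c,h)=F(\ell_c,\psi_c,h)$, Proposition~\ref{prop:F} and the chain rule show that
\[
  \partial_cL,\ \partial_hL:\Iq\times H^q\to H^{-\sigma}
\]
are smooth. Now $\partial_hL(c,h)=\check G_ch$, so one more derivative in $h$ shows that $c\mapsto\check G_c\in\mathcal L(H^q,H^{-\sigma})$ is smooth. As $H^{-\sigma}\subset H^{-q}$, the metric is smooth. Its positivity and its topology were noted after~\eqref{eq:F}.

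By~\eqref{eq:metric}, $\check G_c$ is $\ell_c/2\pi$ times the composition
\[
  H^q\xrightarrow{\ R_{\psi_c}^{-1}\ }H^q\xrightarrow{\ A(\ell_c)\ }H^{-\sigma}\xrightarrow{\ (R_{\psi_c}^{-1})^t\ }H^{-\sigma}\,.
\]
All three maps are isomorphisms, the outer two by Lemma~\ref{lem:composition} with $s=q$ and $s=\sigma$. Inversion of operators is smooth, so
\[
  S_c(h)=\check G_c^{-1}\big(\partial_cL(c,h)-(D_{c,h}\check G_c)h\big)
\]
is a smooth map $\Iq\times H^q\to H^q$, quadratic in $h$. By~\eqref{eq:EL} it is the spray.
\end{proof}

\begin{rem}
Since $\check G_c$ is injective, the spray is unique. It therefore agrees with the one computed in~\cite[Section~4]{BBK2018}.
\end{rem}

The Cauchy--Lipschitz theorem now applies on $T\Iq$.

\begin{cor}\label{cor:Hq}
Under the hypotheses of Theorem~\ref{thm:main}, each $z\in T\Iq$ is the initial value of a unique maximal geodesic $t\mapsto\Phi_t(z)\in T\Iq$, defined on an open interval $J\ni0$. The flow $(t,z)\mapsto\Phi_t(z)$ is smooth and has an open domain.
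\end{cor}

Invariance under rotations carries this over to smooth curves.

\begin{cor}\label{cor:smooth}
Let $r\ge1$ and $A\in\mathcal E^{2r}_\lambda(\ZZ)$. Each $z\in T\Imm(\Circle,\RR^d)$ is the initial value of a unique maximal geodesic in $C^\infty(J,T\Imm(\Circle,\RR^d))$. Its interval $J$ is the one given by Corollary~\ref{cor:Hq}, for any admissible $q$.
\end{cor}

\begin{proof}
The rotations $\tau_\alpha u=u(\cdot+\alpha)$ are linear automorphisms of $H^q$ that preserve $G$, so they commute with the flow. Hence
\[
  \Phi_t(z)(\alpha)=\Phi_t(\tau_\alpha z)(0)\,,\qquad t\in J\,.
\]
For smooth $z$, the curve $\alpha\mapsto\tau_\alpha z$ is smooth in $T\Iq$, and evaluation at $0$ is bounded and linear. The right-hand side is therefore smooth in $(t,\alpha)$, which means that $t\mapsto\Phi_t(z)$ is a smooth curve in $T\Imm(\Circle,\RR^d)$. Conversely, a geodesic in $\Imm(\Circle,\RR^d)$ is a geodesic in $\Iq$, because smooth variations are dense in $H^q$. This gives uniqueness and maximality.
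\end{proof}

\section{Strong Riemannian metrics}

A metric is \emph{strong} if it induces the manifold topology on each tangent space. This is the endpoint $q=r$ of Theorem~\ref{thm:main}.

\begin{cor}
Let $r>\frac32$. Every $A\in\mathcal E^{2r}_\lambda(\ZZ)$ defines a smooth, strong Riemannian metric on $\mathcal I^r$. In particular, this holds for the metric $\int\jap{B_ch,B_ck}\ud s$, where $B\in\mathcal E^r_\lambda(\ZZ)$ and $B_c=R_{\psi_c}B(\ell_c)R_{\psi_c}^{-1}$.
\end{cor}

\begin{proof}
Take $q=r$ in Theorem~\ref{thm:main}. The second metric is~\eqref{eq:metric} with $A=B^2$, which belongs to $\mathcal E^{2r}_\lambda(\ZZ)$.
\end{proof}

\appendix

\section{Limits of smooth functions}

We prove here the elementary fact used at the end of the proof of Proposition~\ref{prop:F}. Let $X\subset Y$ be a dense, continuous inclusion of Banach spaces. For $\mathbf e=(e_1,\dots,e_n)\in X^n$ write $\abs{\mathbf e}=\norm{e_1}_Y\norm{e_2}_X\cdots\norm{e_n}_X$, with $\abs{\mathbf e}=1$ if $n=0$.

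\begin{lem}\label{lem:limit}
Let $f_N$ be smooth real functions on an open ball $B\subset X$ that converge pointwise to $f$. Suppose that for each $n\ge1$ there is a constant $C_n$ with $\abs{D^nf_N(x)\mathbf e}\le C_n\abs{\mathbf e}$ for all $N$, $x\in B$ and $\mathbf e\in X^n$. Then $f$ is smooth, and $Df$ is a smooth map $B\to Y^*$.
\end{lem}

\begin{proof}
For $n\ge0$ and $x,x+e\in B$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
  \abs{D^nf_N(x+e)\mathbf e-D^nf_N(x)\mathbf e-D^{n+1}f_N(x)(\mathbf e,e)}\le C_n'\abs{\mathbf e}\,\norm e_X^2\,,
\end{equation}
with $C_n'$ independent of $N$. Replace $e$ by $te$ and divide by $t$. This shows that $D^{n+1}f_N(x)(\mathbf e,e)$ is a limit of difference quotients of $D^nf_N(\cdot)\mathbf e$, uniformly in $N$. By induction on $n$, all the limits $f^{(n)}(x)\mathbf e=\lim_ND^nf_N(x)\mathbf e$ exist. For $n\ge1$ they are multilinear and bounded by $C_n\abs{\mathbf e}$, so they extend to bounded forms on $Y\times X^{n-1}$. Letting $N\to\infty$ in~\eqref{eq:taylor} shows that $f$ has Fr\'echet derivative $f^{(1)}$. It also shows that each $f^{(n)}$, as a map into the Banach space of such forms, has Fr\'echet derivative $f^{(n+1)}$.
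\end{proof}

\end{document}
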